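\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}} \newcommand{\bZ}{\mathbb{Z}} \newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}} \newcommand{\cO}{\mathcal{O}} \newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext} \DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The Topological Vertex for Smoothings]{On the Topological Vertex for Non-Toric Smoothings of Toric Calabi-Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 53D45}
\thanks{\emph{Key words}. the topological vertex, generalized toric polygons, local del Pezzo surfaces}

\begin{abstract}
The topological vertex computes the Gromov-Witten invariants of toric Calabi-Yau threefolds.
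Physicists also apply it to non-toric threefolds that come from five-branes ending on seven-branes.
We prove a vertex formula, in all genera, for every smoothing of a semi-projective toric Calabi-Yau threefold
whose total space is a K\"ahler manifold, and we construct such smoothings.
One consequence is a vertex formula for the local del Pezzo surface of degree one.
\end{abstract}

\maketitle

\section{Introduction}

The topological vertex \cite{AKMV, LLLZ, MOOP} expresses the Gromov-Witten invariants of a smooth toric
Calabi-Yau threefold as a sum over partitions attached to the edges of a trivalent graph.
Its fermionic form was conjectured in \cite{AKMV, ADKMV},
proved for one and two legs by Deng and Zhou \cite{DZ},
and proved in full by Wang, Yang and Zhou \cite{WYZ}.
For gluing and for orbifolds see \cite{DZ2, WYZ2, NP}.
All of this work concerns spaces with an action of a two-dimensional torus,
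since the vertex arises from localization.

Physics predicts that the vertex applies more widely.
Benini, Benvenuti and Tachikawa \cite{BBT} studied webs in which several parallel five-branes end on one seven-brane.
The dual threefolds are non-toric deformations of singular toric ones.
Following \cite{HKN}, Hayashi and Zoccarato \cite{HZ} proposed that the partition function is still a vertex sum,
provided that five-branes which cross are allowed to jump over each other.
Alexeev, Arg\"uz and Bousseau \cite[\S 1.3.2]{AAB} constructed threefolds for such webs
and asked whether a vertex formalism captures their enumerative geometry.
The rule is in use for computations \cite{BCL},
but to our knowledge it has not been derived from Gromov-Witten theory.
The closest theorems are those of Li and Ruan \cite{LR} on the smoothing of nodes,
and of Konishi and Minabe \cite{KM},
who treat the local cubic surface by deforming it to a smooth toric surface with nef anticanonical class.
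No such toric surface exists in degrees one and two,
where the formulas of \cite{DF} rest on a conjectural formalism.

We prove the jumping rule for \emph{every} smoothing $X_\ve$ of a semi-projective toric Calabi-Yau threefold $X_0$
whose total space is a K\"ahler manifold.
The result reads
$$N_{g,\beta}(X_\ve)=\sum_{d \mapsto \beta} N^\Gamma_{g,d},$$
where the right-hand side is computed by the topological vertex on the graph $\Gamma$
obtained by ungluing the crossings of the web of $X_0$.
It holds in every genus, and in every class that cannot escape to infinity.
The precise statement is Theorem \ref{thm:Main}.

The difficulty is that the torus does not act on $X_\ve$.
We restore the action by a symplectic deformation.
Near each component of the singular locus we separate the coincident branes holomorphically,
which pushes the obstruction to the action out along a leg of the web.
We then patch these local deformations together as almost holomorphic hypersurfaces in the sense of Donaldson \cite{Do}.
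The invariant local models are of the kind found by Altmann \cite{Al} and used by Gross \cite{Gr}.

Section 2 collects background material, and \S 3 states the formula.
In \S 4 we prove it when the local equations of $X_0$ are torus invariant, and in \S 5 we prove it in general.
In \S 6 we construct smoothings for webs with seven-branes and treat the local del Pezzo surface of degree one.
In \S 7 we use the fermionic form of the vertex to show that the vertex sums converge for almost every real string coupling.

\section{Preliminaries}

\subsection{The topological vertex}
We use the notation of \cite{DZ} for partitions and Schur functions.
Thus $\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1)$, $q^{\mu+\rho}=(q^{\mu_i-i+1/2})_{i\geq 1}$, $[n]=q^{n/2}-q^{-n/2}$, and
$$W_{\mu^1,\mu^2,\mu^3}(q)=q^{\kappa_{\mu^3}/2}s_{\mu^2}(q^\rho)
\sum_\eta s_{\mu^1/\eta}(q^{(\mu^2)^t+\rho})\,s_{(\mu^3)^t/\eta}(q^{\mu^2+\rho}).$$

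A \emph{vertex graph} $\Gamma$ is a finite trivalent graph with legs, not necessarily planar or connected,
with a vector in $\bZ^2$ on each half-edge.
The two halves of an edge carry opposite vectors.
At each vertex the vectors satisfy $p_1+p_2+p_3=0$ and $\det(p_1,p_2)=1$, which fixes their cyclic order.
These are the formal toric Calabi-Yau graphs of \cite{LLLZ}.

For each compact edge $e$ choose a first end.
Let $(p_1,p_2,p_3)$ and $(-p_1,p_2',p_3')$ be the vectors at the first and second ends, starting with $e$,
and define $n_e$ by $p_2+p_2'=n_ep_1$.
Put a partition $\mu^e$ on the first half of $e$, its transpose on the second half, and the empty partition on each leg.
Set
\begin{equation}\label{eqn:Z}
Z_\Gamma=\sum_{(\mu^e)}\prod_e(-1)^{(n_e+1)|\mu^e|}q^{n_e\kappa_{\mu^e}/2}Q_e^{|\mu^e|}
\prod_{\text{vertices}}W_{\mu^1,\mu^2,\mu^3}(q),
\end{equation}
and define the numbers $N^\Gamma_{g,d}$ by
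$$\log Z_\Gamma=\sum_{g\geq 0}\sum_{d\neq 0}N^\Gamma_{g,d}\,\lambda^{2g-2}\prod_eQ_e^{d_e},\qquad q=e^{\sqrt{-1}\lambda}.$$

\subsection{Toric Calabi-Yau threefolds}
Let $P\subset\bR^2$ be a convex lattice polygon with a regular subdivision into lattice polygons, called \emph{cells}.
Regular means that the cells are the domains of linearity of a convex function.
The cones over the cells, placed at height one, define a toric threefold $X_0$ with trivial canonical sheaf.
Its characters are the integral affine functions on $\bR^2$.
Let $t$ be the character given by the constant $1$, and let $T\cong(S^1)^2$ be the compact torus that fixes $t$.
The $T$-weight of a character is its linear part.

Each cell gives a fixed point and each side of a cell gives a curve,
which is compact when the side is not contained in $\partial P$.
A cell is \emph{singular} if it is not a unimodular triangle, and a side is \emph{long} if its lattice length is at least two.
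The singular locus $\Sigma$ of $X_0$ consists of the points of the singular cells and the curves of the long sides.

The variety $X_0$ is projective over the affine toric variety of $P$.
Let $E$ be the fibre over the fixed point. It is a deformation retract of $X_0$.
We call $\beta\in H_2(X_0,\bZ)$ \emph{peripheral} if it is zero,
or is represented by a connected effective curve not contained in $E$.
Such a curve lies in a chain of $(-2)$-curves over a side of $P$ and moves off to infinity.
These are the classes of strings between parallel legs, which are also removed in \cite{HZ, BCL}.
A class that has nonzero degree on a compact Cartier divisor is never peripheral.

\subsection{Gromov-Witten invariants}
Let $(M,J)$ be an almost complex six-manifold with $c_1=0$, tamed by a symplectic form.
A compact open subset $\cM$ of the space of unmarked genus $g$ stable maps to $M$
has a virtual degree $\deg\cM\in\mathbb{Q}$ \cite{FO}.
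We use three standard properties.
\begin{itemize}
\item[(G1)] If $M$, $J$ and the form vary smoothly over a closed interval,
and the sets $\cM$ make up a compact open subset of the parametrized space, then $\deg\cM$ is constant \cite{FO}.
\item[(G2)] For a smooth projective variety the degree agrees with the algebraic one \cite{LT, Si}.
\item[(G3)] If a torus preserves $J$, the form and $\cM$,
then the degree is given by the virtual localization formula \cite{CL, Hi}.
\end{itemize}
The references take $M$ to be closed.
This serves only to make $\cM$ compact, since the constructions take place in an arbitrarily small neighbourhood of $\cM$.

\begin{prop}\label{prop:Loc}
Let $T$ act on $M$, preserving $J$, and suppose that no two-dimensional orbit is $J$-holomorphic.
Suppose that the fixed points are the vertices of a vertex graph $\Gamma$, with tangent weights $p_1,p_2,p_3$,
and that the compact surfaces swept out by orbits of dimension at most one are spheres, one for each compact edge.
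Let $\cM$ be compact, open and invariant,
and let its fixed points be all the fixed maps whose degree $d$ lies in a given set $A\not\ni 0$.
Then $\deg\cM=\sum_{d\in A}N^\Gamma_{g,d}$.
\end{prop}

\begin{proof}
Averaging makes the taming form invariant, so (G3) applies.
A nonconstant component of a fixed map covers one of the spheres and is totally ramified at the poles.
So the fixed locus is the usual union of finite quotients of products of spaces $\overline{\cM}_{h,n}$.
Along a sphere, the isotropy circle splits $TM$ into the tangent line and two normal lines of weights $\pm1$.
The linearized operator commutes with this circle.
Hence its fixed part is that of maps to the sphere, and the fixed locus is unobstructed.

The Euler class of the moving part depends only on the oriented equivariant index.
This is unchanged when the operator is deformed to a complex linear one, so it is determined by the weights.
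The contributions are therefore those of \cite{GP} for the formal toric threefold of $\Gamma$;
compare \cite[Theorem 5.23]{Hi}.
Their sum in degree $d$ is the formal invariant of \cite{LLLZ}.
It equals $N^\Gamma_{g,d}$ by the gluing formula of \cite{LLLZ} and the evaluation of the three-legged vertex in \cite{MOOP}.
\end{proof}

\section{The Vertex Formula for Smoothings}

\subsection{Smoothings and their cells}
By a \emph{smoothing} of $X_0$ we mean a K\"ahler manifold $(\cX,J,\omega)$ of complex dimension four,
with a holomorphic function $f$ such that the complex space $f^{-1}(0)$ is a neighbourhood of $E$ in $X_0$.
We shrink $\cX$ so that it retracts onto $E$.
Then $H_2(\cX)=H_2(X_0)$ and $c_1(\cX)=0$.
No torus is assumed to act on $\cX$.

Let $B$ be a small compact neighbourhood of $E$ in $\cX$.
For small $\ve\neq0$ the fibre $X_\ve=f^{-1}(\ve)$ is smooth along $B$.
For non-peripheral $\beta$, let $N_{g,\beta}(X_\ve)$ be the degree of the set of genus $g$ stable maps to $X_\ve\cap B$
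whose class in $\cX$ is $\beta$.
We will see in \S\ref{sec:Almost} that this is well defined, and independent of $B$ and of small $\ve$.

Let $\xi_1,\xi_2$ be coordinates on $\bR^2$. We need two kinds of cells.
\begin{itemize}
\item[(a)] The triangle $n\Delta$ with vertices $(0,0),(n,0),(0,n)$.
Let $x,y,z$ be the characters $\xi_1$, $\xi_2$, $n-\xi_1-\xi_2$.
The chart is the zero set of $F=t^n-xyz$. We put $h=n$.
\item[(b)] The trapezoid with vertices $(0,0),(b,0),(0,1),(a,1)$, where $a\geq b\geq0$ and $a\geq 1$.
Put $h=b+(a-b)\xi_2$, and let $u,v,z,y$ be the characters $\xi_2$, $1-\xi_2$, $\xi_1$, $h-\xi_1$.
The chart is the zero set of $F=u^av^b-zy$, and $t=uv$.
\end{itemize}
In both cases the affine function $h$ is the weight of $F$.
A \emph{cluster} is the set of singular cells that belong to one connected component of $\Sigma$.

\begin{lem}\label{lm:Cells}
Suppose that $X_0$ has a smoothing.
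Then each cell is equivalent to one of type (a) or (b), and all cells of a cluster have the same function $h$.
If $h$ is not constant, the cluster is a chain of trapezoids $\sigma_1,\dots,\sigma_n$,
where $\sigma_j$ has parallel sides of lengths $k+(j-1)l$ and $k+jl$, for some $k\geq0$ and $l\geq1$.
The last of these sides lies on $\partial P$, and so does the first if $k\geq2$.
\end{lem}

\begin{proof}
The chart of a singular cell has embedding dimension four.
So it is defined by one binomial, whose monomials have degree at least two and share no variable.
One of the monomials is square-free, since otherwise the chart would be singular along a divisor.
This leaves the equations in (a) and (b), and the equation determines the cell.

The restriction of $\mathcal{E}xt^1(\Omega_{X_0},\cO)$ to the curve of a long side is an equivariant line bundle,
whose fibre at a fixed point is dual to $\bC F$.
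It is also the restriction of the normal bundle of $X_0$ in $\cX$, which is trivial.
If the curve is compact, the weights at its two ends therefore agree.
The remaining claims hold because the long sides of a trapezoid are among its two parallel sides,
and the value of $h$ on each of these is its length.
\end{proof}

\subsection{The unglued web}\label{sec:Web}
We attach a vertex graph $\Gamma$ to such a subdivision.
Let each side of length $n$ be crossed by $n$ strands, and join the strands inside the cells as follows.
\begin{itemize}
\item[(a)] In $n\Delta$ place $n$ vertices. The $i$-th vertex joins the $i$-th strands of the three sides.
\item[(b)] In a trapezoid, let $b$ strands pass from one parallel side to the other, keeping their labels and meeting nothing.
Join the two lateral sides by a strand with $a-b$ vertices on it.
The remaining $a-b$ strands of the side of length $a$ end at these vertices.
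\end{itemize}
The vectors at a vertex are the primitive inward normals of a triangle.
In (a) this triangle is the cell.
In (b) we take the triangle with base $a-b$ and the same lateral directions, and cut it into $a-b$ unimodular triangles.
Strands that reach $\partial P$ are legs, and strands without vertices are discarded.
For the simple crossings of \cite{HZ} this is the jumping rule.

For a compact edge $e$ of $\Gamma$, let $[e]\in H_2(X_0,\bZ)$ be the sum of the classes of the sides that $e$ crosses.

\subsection{The main theorem}

\begin{thm}\label{thm:Main}
For every smoothing of $X_0$, every $g\geq0$, every non-peripheral class $\beta$ and all small $\ve\neq 0$,
\begin{equation}\label{eqn:Main}
N_{g,\beta}(X_\ve)=\sum_{d\,:\,\sum_ed_e[e]=\beta}N^\Gamma_{g,d}.
\end{equation}
\end{thm}

The sum has finitely many nonzero terms.
Indeed, $[e]$ has positive area unless $e$ lies inside a trapezoid with $a-b\geq2$.
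The vertices of such a trapezoid carry parallel legs.
By the skew Cauchy identity, the sum over its inner partitions equals its value for empty outer partitions
times a polynomial in the inner variables \cite{IK}.
So in $\log Z_\Gamma$ the coefficient of each nonconstant monomial in the other variables is a polynomial in the inner ones.

\section{Proof of The Invariant Case}

In this section we set up the method, and we prove Theorem \ref{thm:Main} when $h$ is constant on every cluster.
Here and in \S 5 we fix $g$ and a non-peripheral class $\beta$.
The lemmas hold for all smoothings.

\subsection{Almost holomorphic hypersurfaces}\label{sec:Almost}

\begin{lem}\label{lm:Confine}
For each open neighbourhood $U\subset B$ of $E$ there is $\delta>0$ with the following property.
If $J'$ is an almost complex structure with $|J'-J|<\delta$ near $B$,
then every stable $J'$-holomorphic map of genus $g$ and class $\beta$ to $B\cap\{|f|\leq\delta\}$ has image in $U$.
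\end{lem}

\begin{proof}
Otherwise take a sequence of counterexamples with $\delta\to0$.
Their areas are bounded in terms of $\omega(\beta)$.
Gromov compactness holds for uniformly convergent almost complex structures \cite{IS}.
So a subsequence converges to a stable map to $X_0$ of class $\beta$ whose image is not contained in $U$.
Then $\beta$ is peripheral, a contradiction.
\end{proof}

Let $H$ be a smooth complex function near $B$.
We call $M=\{H=0\}$ \emph{$\delta$-holomorphic} if $|f|<\delta$ and $|\bar\partial H|<\delta|\partial H|$ on $M\cap B$.
For small $\delta$ it is a smooth symplectic submanifold with $c_1=0$.
Let $A$ be the block diagonal part of $J$ with respect to $TM\oplus TM^\perp$.
Then $A(-A^2)^{-1/2}$ extends to an almost complex structure $J'$ which preserves $TM$ and is $O(\delta)$-close to $J$.
Any two structures with these properties are joined by a path of such structures:
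apply the same formula to their convex combinations.

By Lemma \ref{lm:Confine}, the stable maps to $M\cap B$ of genus $g$ and class $\beta$ form a compact open set,
and the same is true in families.
By (G1), \emph{its degree $N_{g,\beta}(M)$ does not depend on $J'$,
and is constant in smooth families of $\delta$-holomorphic hypersurfaces} once $\delta$ is small.
In particular this justifies the definition of $N_{g,\beta}(X_\ve)$.

\subsection{Some technical lemmas}
We first build an equivariant model for $\cX$ near the compact set $\Sigma_c=\Sigma\cap E$.
Each singular cell gives a space $\bC^4$ with four monomial coordinates.
Consider a long side of length $n$.
One of the four affine functions, say $\nu$, vanishes on it.
The other three restrict to $\xi$, $n-\xi$ and $1$, where $\xi$ is a lattice coordinate on the side.
So the coordinates of the adjacent cell are $\nu^{-1}$ and these three coordinates multiplied by powers of $\nu$.
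We use these monomial maps to glue thin invariant tubes around the curves of $\Sigma_c$.
The binomials $F$ match, because they have the same weight by Lemma \ref{lm:Cells}.
The result is a complex $T$-manifold $Y$ with a function $F$, whose zero set is a neighbourhood of $\Sigma_c$ in $X_0$.

\begin{lem}\label{lm:Normal}
After shrinking $Y$, there is a diffeomorphism $\Phi$ of $Y$ onto a neighbourhood of $\Sigma_c$ in $\cX$
such that $\Phi$ is the identity on $X_0$, $d\Phi$ is complex linear at the points of $X_0$,
and $f\circ\Phi=e^\gamma F$ for a smooth function $\gamma$.
\end{lem}

\begin{proof}
At a point of $\Sigma_c$, both $Y$ and $\cX$ are minimal embeddings of the germ of $X_0$.
So the identity of $X_0$ extends to local biholomorphisms $\Phi_i$.
In holomorphic coordinates on $\cX$, any two of them differ by a multiple of $F$.
Call a map \emph{adapted} if in such coordinates it is locally of the form $\Phi_i+F\zeta$,
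with $\zeta$ a smooth vector valued function.
For holomorphic $\varphi$ we have
\begin{equation}\label{eqn:Taylor}
\varphi(\Phi_i+F\zeta)=\varphi(\Phi_i)+F\int_0^1d\varphi_{\Phi_i+rF\zeta}(\zeta)\,dr,
\end{equation}
so this notion does not depend on the coordinates.
It is also preserved by convex combinations with smooth coefficients.
Patching one chart at a time, we get an adapted map $\Phi$ near $\Sigma_c$.

On $X_0$ we have $\Phi=\mathrm{id}$ and $d\Phi=d\Phi_i+\zeta\,dF$.
This is complex linear, and it is invertible on $\Sigma$, where $dF=0$.
So $\Phi$ is a diffeomorphism near $\Sigma_c$.

The function $f\circ\Phi_i/F$ is a holomorphic unit.
By \eqref{eqn:Taylor} with $\varphi=f$, the function $f\circ\Phi/F$ is smooth,
and it agrees with this unit on $\Sigma$, where $df=0$.
It is therefore a nonzero constant on each connected component of $\Sigma_c$, and it has a logarithm nearby.
\end{proof}

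We identify $Y$ with its image.
Choose an invariant function $\chi:Y\to[0,1]$ with compact support, equal to $1$ near $\Sigma_c$,
and let $Y_1$ be the interior of $\{\chi=1\}$.
Shrink $B$ so that $B\cap\Sigma\subset Y_1$.
Set
$$M_\ve=\{f=\ve\chi e^\gamma\}.$$
This is $\{F=\ve\chi\}$ in $Y$, and it is $X_0$ outside $\supp\chi$.

\begin{lem}\label{lm:Local}
For small $\ve\neq0$ we have $N_{g,\beta}(X_\ve)=N_{g,\beta}(M_\ve)$.
\end{lem}

\begin{proof}
Join the function $1$ to $\chi e^\gamma$, first by $e^{r\chi\gamma}$
and then by $(1-r)e^{\chi\gamma}+r\chi e^\gamma$, where $0\leq r\leq1$.
No function $G$ on this path vanishes on $B\cap\Sigma$.
For $H=f-\ve G$ we have $\bar\partial H=O(\ve)$ and $\partial H=df+O(\ve)$.

On the part of $\{H=0\}$ near $B\cap\Sigma$ we have $|f|\geq c|\ve|$.
The {\L}ojasiewicz gradient inequality then gives $|df|\geq c'|\ve|^\theta$ for some $\theta<1$.
On the rest of $\{H=0\}\cap B$ the norm $|df|$ is bounded below.
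So for any $\delta$, all these hypersurfaces are $\delta$-holomorphic when $\ve$ is small.
\end{proof}

\subsection{Localization}\label{sec:Inv}
Suppose now that $h$ is constant on each cluster.
Then $F$ is $T$-invariant.
The torus acts on $X_0\cup\supp\chi$ near $E$, and it preserves $M_\ve$.
Choose $U$ so small that the orbits through its points stay in the interior of $B$.
By Lemma \ref{lm:Confine} we may replace $M_\ve$ by the union of the orbits through $M_\ve\cap U$.

Inside $Y$ we construct $J'$ from the complex structure of $Y$ and an invariant Hermitian metric.
This is allowed, since the complex structures of $Y$ and $\cX$ agree along $X_0$.
The resulting structure on $M_\ve$ is invariant, and outside $\supp\chi$ it is that of $X_0$.
A two-dimensional orbit can be shrunk in $\cX$ to a fixed point.
So it has area zero and is not pseudoholomorphic.

It remains to find the orbits of dimension at most one.
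In $B\setminus Y_1$ the manifold $M_\ve$ is a small equivariant deformation of a smooth part of $X_0$,
so nothing changes there.
In the chart $xyz=t^n-\ve$ there is one fixed point for each root of $t^n=\ve$, with three coordinate axes through it.
In the chart $zy=(uv)^n-\ve$ there is no fixed point.
There the one-dimensional orbits form the cylinder $u=v=0$ and the $n$ cylinders $z=y=0$, $t^n=\ve$,
and these are pairwise disjoint.

This is the graph $\Gamma$, with strands labelled by the roots of $t^n=\ve$.
The sphere of an edge $e$ lies in $U$ and specializes to the union of the curves of the sides that $e$ crosses.
So its class is $[e]$.
Lemma \ref{lm:Local} and Proposition \ref{prop:Loc} now give \eqref{eqn:Main}.

\section{Proof of The General Case}

\subsection{Separating the strands}
Consider a chain $\sigma_1,\dots,\sigma_n$ as in Lemma \ref{lm:Cells}.
Now $F$ has nonzero $T$-weight, so $M_\ve$ is not invariant.
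The chart of $\sigma_j$ has coordinates $u_j,v_j,z_j,y_j$, and
$$F=u_j^{k+jl}v_j^{k+(j-1)l}-z_jy_j=u_j^l\,t^{k+(j-1)l}-z_jy_j.$$
The gluing maps are
$$u_{j+1}=v_j^{-1},\qquad v_{j+1}=v_jt,\qquad z_{j+1}=v_j^{m_j}z_j,\qquad y_{j+1}=v_j^{-m_j}y_j,$$
for some integers $m_j$.

Introduce small parameters $\tau=(\tau_1,\dots,\tau_n,\tau'_1,\dots,\tau'_k)$.
In the $j$-th chart put $t=u_jv_j+\tau_j$, and replace the second gluing formula by $v_{j+1}=v_j(t-\tau_{j+1})$.
This gives a smooth family of complex $T$-manifolds $Y_\tau$, on which $t$ is a global function.
Since $u_{j+1}(t-\tau_j)=u_j$, so is
\begin{equation}\label{eqn:Ftau}
F_\tau=u_j^l\prod_{i<j}(t-\tau_i)^l\prod_{i=1}^k(t-\tau'_i)-z_jy_j.
\end{equation}
It has the same $T$-weight as $F$, and $F_0=F$.

An invariant connection trivializes this family near $\supp\chi$.
So we may regard $F_\tau$ as a smooth function on $Y$, holomorphic for an invariant complex structure $J_\tau$.
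Both depend smoothly on $\tau$.
Over the chain we replace $M_\ve$ by the hypersurface
\begin{equation}\label{eqn:Family}
F+\chi\cdot(F_\tau-F)=\ve'\chi .
\end{equation}
For $(\ve',\tau)=(\ve,0)$ this is $M_\ve$.

\begin{lem}\label{lm:Family}
Given $\delta$, the hypersurface \eqref{eqn:Family} is $\delta$-holomorphic for all small $(\ve',\tau)$ with $\ve'\neq0$.
For $\ve'=0$ it is $T$-invariant, and it is $\delta$-holomorphic away from the critical points of $F_\tau$ in $Y_1$.
\end{lem}

\begin{proof}
In $B\setminus Y_1$ it is a $C^1$-small perturbation of a smooth part of $X_0$.
In $Y_1$ it is the $J_\tau$-holomorphic hypersurface $F_\tau=\ve'$,
and along it $J_\tau$ is close to $J$ by Lemma \ref{lm:Normal}.
An eigenfunction of nonzero weight has no critical value other than $0$.
Finally, the left-hand side of \eqref{eqn:Family} is an eigenfunction of $T$, so its zero set is invariant.
\end{proof}

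Take $\ve>0$.
Keeping $\ve'=\ve$, move $\tau$ from $0$ to a nearby point whose $n+k$ entries are distinct.
Then decrease $\ve'$ towards $0$.
We do this on every chain, and we leave the other clusters as in \S\ref{sec:Inv}.
As long as $\ve'>0$, the invariant $N_{g,\beta}$ does not change.
Let $M$ be the invariant hypersurface reached at $\ve'=0$.

\subsection{The orbits of the limit}\label{sec:Orbits}
The hypersurface $F_\tau=0$ meets the surface $z=y=0$ in the following pairwise disjoint curves.
There are $k$ cylinders $\{t=\tau_i'\}$, of multiplicity one, which run through the whole chain.
There are also $n$ lines $Z_j=\{u_j=z_j=y_j=0\}$, of multiplicity $l$.
The line $Z_j$ starts at the origin of the $j$-th chart.
It continues through the later charts as $\{t=\tau_j\}$, avoiding their origins,
and it leaves $B$ along the curve of the last side.
Near $Z_j$ we can absorb a unit into $u_j$, and then
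\begin{equation}\label{eqn:Al}
F_\tau=\tilde u^l-z_jy_j
\end{equation}
in coordinates $(\tilde u,v_j,z_j,y_j)$ with the same $T$-weights as before.

The weights of $u_j$ and $v_j$ are opposite,
and each of them forms a basis of $\bZ^2$ with the weight of $z_j$, and also with that of $y_j$.
So the only other orbits of dimension at most one lie in $\{u_j=v_j=0\}$.
They form the $z_j$-axis and the $y_j$-axis, which are the curves of the lateral sides of $\sigma_j$.

Suppose that $l=1$ for every chain.
Then $M$ is smooth by \eqref{eqn:Al}, so $N_{g,\beta}(X_\ve)=N_{g,\beta}(M)$.
Each $\sigma_j$ contributes one fixed point, with the two lateral curves and the leg $Z_j$,
and all other strands pass through $\sigma_j$ without meeting anything.
This is rule (b) of \S\ref{sec:Web}.
We conclude as in \S\ref{sec:Inv}, using $J_\tau$ on $Y_1$ and interpolating invariantly to $J_0$ where $\chi=0$.

\subsection{End of the proof of Theorem \ref{thm:Main}}
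If $l\geq2$, then by \eqref{eqn:Al} the space $M$ has a trivial family of $A_{l-1}$ singularities along $Z_j$.
Put $\ve'=\alpha^l$.
Near $Z_j$ our family is the product of the $v_j$-line with the family of surfaces $zy=\tilde u^l-\alpha^l$,
which has a simultaneous resolution \cite{Br}.
Doing this on every such chain, we get a smooth family of almost complex manifolds $\widetilde M_\alpha$,
with proper maps $\iota$ to a neighbourhood of $B$ that are pseudoholomorphic for structures $J'$ close to $J$.
For $\alpha>0$, the map $\iota$ is an isomorphism onto our hypersurface.
For $\alpha=0$ it is the crepant resolution of $M$, which is equivariant.

Choose a relatively ample divisor on $\widetilde M_0$ supported on the exceptional locus.
Let $\eta$ be a curvature form for it that is positive on $\ker d\iota$.
For small $c>0$, the form $\iota^*\omega+c\eta$ tames the almost complex structure over $B$.
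Transport $\eta$ to $\widetilde M_\alpha$ by a trivialization of the family.
Then the same holds for small $\alpha$.

Consider the stable maps over $B$ that have class $\beta$ in $\cX$ and a fixed value of $\int\eta$.
They have bounded area.
By Lemma \ref{lm:Confine}, applied to their compositions with $\iota$, they lie over $U$.
So by (G1) their degree is the same at $\alpha=0$ and at small $\alpha>0$.
For $\alpha>0$, the sum of these degrees over all values of $\int\eta$ is $N_{g,\beta}(X_\ve)$.

At $\alpha=0$ we apply Proposition \ref{prop:Loc} to each value.
The chart $z_jy_j=\tilde u^l$ has the $T$-weights of the triangle with base $l$ and the lateral directions of $\sigma_j$.
Its resolution cuts this triangle into $l$ unimodular triangles.
So $\sigma_j$ contributes $l$ vertices on the lateral strand, with $l$ legs lying over $Z_j$.
Together with \S\ref{sec:Inv} and \S\ref{sec:Orbits}, this shows that the graph of $\widetilde M_0$ is $\Gamma$.
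Summing over the values of $\int\eta$ gives \eqref{eqn:Main}. \qed

\section{Construction of Smoothings}

\subsection{Webs with seven-branes}
A \emph{wedge} of size $m\geq2$ is a chain of cells $\sigma_0,\dots,\sigma_{m-1}$,
where $\sigma_j$ is of type (b) with $(a,b)=(j+1,j)$,
consecutive cells share their parallel side of equal length, and the last side lies on $\partial P$.
The cell $\sigma_0$ is a unimodular triangle, and its vertex with $h=0$ is the \emph{apex}.
In the language of \cite{BBT}, a wedge describes $m$ five-branes that end on one seven-brane.

\begin{thm}\label{thm:Exist}
Suppose that the singular cells are covered by wedges, no two of which share a cell.
Then $X_0$ has a smoothing.
\end{thm}

\begin{proof}
Give $X_0$ the log structure generated by $u,v$ on the chart of each cell of a wedge,
and by $x,y,z$ on the other charts.
These agree on overlaps.
Indeed, on the chart of a vertex, or of a parallel side of a wedge, the structure is generated by $t$,
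and on the chart of any other side it is the toric one.
Outside the wedges $X_0$ is log smooth over $\bC$.
On a wedge it is the hypersurface $F=w-zy=0$, where $w=u^{j+1}v^j$, in a log smooth fourfold.
So there its log cotangent complex $L$ is $[\cO\xrightarrow{dF}\Omega^1(\log uv)|_{X_0}]$.

The sheaf $\mathcal{H}om(L,\cO)$ is reflexive.
In codimension one it agrees with the sheaf of toric log vector fields, so it is $\cO^{\oplus3}$.
Hence it has no higher cohomology.
The sheaf $\mathcal{E}xt^1(L,\cO)$ is the sum over the wedges of $\cO/(z,y,w)=\cO_D/(w)$,
where $D$ is the surface glued from the $(u,v)$-planes of the wedge.
This surface is the minimal resolution of an $A_{m-1}$ singularity.
So $H^1(\cO_D)=H^2(\cO_D)=0$, and therefore $H^1(\cO_D/(w))=0$.

It follows that $\Ext^2(L,\cO)=0$, and that some class in $\Ext^1(L,\cO)$ maps to the section $1$ on every wedge.
By \cite[Theorem 5.6]{Ol}, these two groups contain the obstructions and the first order log deformations.
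So this class extends to a formal deformation of $X_0$ over $\bC[[\ve]]$.
To first order its local equation along $\Sigma$ is $F=\ve\cdot(\text{unit})$.

Let $\mathcal{L}$ be a sufficiently ample line bundle.
Since $H^i(\mathcal{L}^k)=0$ for $i>0$ and $k\geq0$,
the bundle $\mathcal{L}$ and the ring $R=\bigoplus_kH^0(\mathcal{L}^k)$ lift flatly to all orders.
Write $R=\bC[\mathbf{x}][\mathbf{X}]/(G_1,\dots,G_r)$,
where $\mathbf{x}$ is a list of nonconstant characters and $\mathbf{X}$ has degree one.
We get lifts $G_i+\ve G_i'+\ve^2G_i''$, homogeneous in $\mathbf{X}$,
and lifts of a finite set of generators of the relations among the $G_i$.
Fix the $G_i'$.
The remaining coefficients lie in $\bC[[\mathbf{x},\ve]]$ and solve a finite system of polynomial equations.
By Artin's approximation theorem \cite{Ar} this system has a convergent solution.

This solution defines an analytic family near $E$, which is flat because the relations lift.
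It has the same first order part as before, so its total space is smooth near $E$.
The total space lies in the product of a projective space and an affine space, so it is K\"ahler.
\end{proof}

\begin{rem}\label{rem:Equiv}
Suppose that all the wedges have the same apex $O$, in the interior of $P$.
Let $\bC^*$ be the one-parameter subgroup given by $(O,1)$.
Since $h(O)=0$, it fixes the first order class above.
As $\bC^*$ is reductive, the formal deformation can be chosen equivariant.
The characters $\mathbf{x}$ have positive weights, so the lifts are then polynomials in $\mathbf{x}$,
and we can apply Artin's theorem to their coefficients in $\bC[[\ve]]$.
Thus $X_\ve$ is an algebraic $\bC^*$-variety, projective over an affine cone.
It is smooth everywhere, because every orbit enters $B$.
\end{rem}

\begin{rem}
Theorems \ref{thm:Main} and \ref{thm:Exist} do not cover all the webs of \cite{AAB}.
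Cells that are not hypersurface singularities, such as the nontrivial T-cones mentioned in \cite{BCL}, remain to be treated.
Our threefolds are defined directly as deformations of $X_0$, and we do not compare them with the mirror construction of \cite{AAB}.
\end{rem}

\subsection{The local del Pezzo surface of degree one}
We use the $E_8$ web of \cite{BBT}.
Let $P$ be the triangle with vertices $(-2,-3)$, $(4,-3)$, $(-2,3)$, let $O=(0,0)$, and let $r_1,\dots,r_{11}$ be the points
\begin{gather*}
(1,0),\ (0,1),\ (-1,2),\ (-2,3),\ (-1,1),\ (-1,0),\\
(-1,-1),\ (-1,-2),\ (0,-1),\ (1,-1),\ (2,-1).
\end{gather*}
Subdivide $P$ into the eleven unimodular triangles $Or_ir_{i+1}$ and seven trapezoids.
The trapezoids belong to five wedges with apex $O$, whose successive parallel sides are as follows:
$$\begin{array}{lll}
{[r_5,r_6]}, & [(-2,3),(-2,1)]; & \\
{[r_6,r_7]}, & [(-2,1),(-2,-1)]; & \\
{[r_7,r_8]}, & [(-2,-1),(-2,-3)]; & \\
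{[r_9,r_{10}]}, & [(-1,-2),(1,-2)], & [(-2,-3),(1,-3)]; \\
{[r_{10},r_{11}]}, & [(1,-2),(3,-2)], & [(1,-3),(4,-3)].
\end{array}$$
Let $S_0$ be the smooth toric surface attached to $O$, and let $c_i$ be the class of the side $Or_i$.
We have $K_{S_0}^2=12-11=1$.

At each interior vertex, the classes of the adjacent sides, weighted by their primitive directions, add up to zero.
We solve these relations at $r_5,r_6,r_7,r_9,r_{10},r_8$ and $(1,-2)$ in turn.
The first sides of the five wedges get the classes
$$c_5,\quad c_5+c_6,\quad c_5+c_6+c_7,\quad c_9,\quad c_9+c_{10},$$
and both long interior sides get $c_5+c_6+c_7+c_8$.
The interior lateral sides get the classes in \eqref{eqn:Tail1} and \eqref{eqn:Tail2} below.
So every divisor class on $S_0$ extends to $X_0$, and ample classes extend to strictly convex functions.
Hence the subdivision is regular, and $H_2(S_0)$ injects into $H_2(X_0)$.

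The graph $\Gamma$ is a cycle of eleven edges, of classes $c_1,\dots,c_{11}$, with two paths attached.
The first path starts at the vertex of $Or_4r_5$, and its edges have the classes
\begin{equation}\label{eqn:Tail1}
c_5,\quad c_6,\quad c_7,\quad c_5+c_6+c_7+2c_8+c_9,\quad c_{10}.
\end{equation}
The second starts at the vertex of $Or_8r_9$, and its edges have the classes
\begin{equation}\label{eqn:Tail2}
c_9,\quad c_{10}.
\end{equation}

\begin{thm}
The surface $S_0$ deforms to a del Pezzo surface $S$ of degree one.
Under the resulting identification $H_2(S)=H_2(S_0)$, for all $g$ and all $\beta$ with $K_S\cdot\beta\neq0$,
the local Gromov-Witten invariant $N_{g,\beta}(K_S)$ equals the right-hand side of \eqref{eqn:Main} for this graph.
\end{thm}

\begin{proof}
Take the smoothing of Remark \ref{rem:Equiv}.
No side of a trapezoid lies on a line through $O$.
So the fixed locus of $\bC^*$ in $X_0$ consists of $S_0$ and the seven points given by the trapezoids,
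and at these points all four coordinates have nonzero weight.
These points are therefore isolated fixed points of $\cX$.
Hence the fixed locus of $X_\ve$ is a smooth deformation $S_\ve$ of $S_0$.

By the Bia{\l}ynicki-Birula decomposition, $X_\ve$ is the total space of the normal bundle of $S_\ve$.
This bundle is a deformation of $K_{S_0}$, so it is $K_{S_\ve}$.
The fibre of $X_\ve$ over the vertex of the cone is compact and invariant, so it is the zero section.
Thus the functions $\mathbf{x}$ are sections of powers of $-K_{S_\ve}$ with no common zero.
So $S_\ve$ is a weak del Pezzo surface of degree one, and it deforms to a del Pezzo surface.

The local invariants with $K\cdot\beta\neq0$ are unchanged by the last deformation \cite{KM}.
Such a class $\beta$ is not peripheral, since $S_0\cdot\beta\neq0$.
Now apply Theorem \ref{thm:Main}, and apply (G2) to the projective completion of $K_{S_\ve}$.
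\end{proof}

\section{From Fermionic Representation to Convergence}

Theorem \ref{thm:Main} makes the fermionic form of the vertex available for non-toric threefolds.
We close with an analytic consequence.

Write $\mu^i=(m^i_1,\dots,m^i_{k_i}|n^i_1,\dots,n^i_{k_i})$ in Frobenius notation.
The ADKMV formula \cite{ADKMV, DZ}, proved in \cite{WYZ}, states that $W_{\mu^1,\mu^2,\mu^3}$
is the coefficient of $|\mu^1,\mu^2,\mu^3\rangle$ in
$\exp(\sum A^{ij}_{mn}\psi^i_{m+1/2}\psi^{j*}_{-n-1/2})|0\rangle$, where
\begin{align*}
A^{ii}_{mn}&=(-1)^n\frac{q^{(m(m+1)-n(n+1))/4}}{[m+n+1][m]![n]!},\\
A^{i,i\pm1}_{mn}&=\pm(-1)^nq^{(m(m+1)-n(n+1))/4\pm1/6}\sum_{l=0}^{\min(m,n)}\frac{q^{\pm(l+1)(m+n-l)/2}}{[m-l]![n-l]!}.
\end{align*}
Expanding the exponential as in \cite[Lemma 4.1]{DZ} gives a determinant of size $k=k_1+k_2+k_3$:
\begin{equation}\label{eqn:Det}
W_{\mu^1,\mu^2,\mu^3}=\pm\det\big(A^{ij}_{m^i_an^j_b}\big)_{(i,a),(j,b)}.
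\end{equation}

\begin{prop}
Suppose that $|q|=1$ and $|1-q^n|^{1/n}\to1$, which holds for almost every real $\lambda$.
Then for every vertex graph, the series \eqref{eqn:Z} converges absolutely when all $|Q_e|<1$.
\end{prop}

\begin{proof}
As in \cite{HL}, the identity
$$\sum_{n\geq0}\frac{x^n}{(1-q)\cdots(1-q^n)}=\exp\sum_{n\geq1}\frac{x^n}{n(1-q^n)}$$
shows that the left-hand side converges for $|x|<1$.
So $1/|[n]!|$ grows subexponentially.
Hence for each $\theta>0$ there is $C$ with $|A^{ij}_{mn}|\leq Ce^{\theta(m+n)}$.

Let $N=\sum_i|\mu^i|$.
By \eqref{eqn:Det} we have $|W_{\mu^1,\mu^2,\mu^3}|\leq k!\,C^ke^{\theta N}$.
Since $k_i^2\leq|\mu^i|$, we have $k\leq\sqrt{3N}$.
So the vertex grows subexponentially in $N$.
The number of partitions of $N$ does too, and the framing factors have absolute value one.
\end{proof}

\begin{rem}
For the threefolds of Theorem \ref{thm:Exist}, every class $[e]$ is nonzero and effective.
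So for these $q$ the series $Z_\Gamma$ defines a holomorphic function on the whole complexified ample cone of $X_0$.
The non-peripheral coefficients of its formal logarithm are the all-genus Gromov-Witten series of $X_\ve$.
\end{rem}

\end{document}
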